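# A short proof that deleting a few variables restores the Kertz bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Liu, Paes Leme, Pál, Schneider and Sivan proved that every prophet secretary instance admits the competitive ratio $\beta-\varepsilon$ once $\tilde O(\varepsilon^{-3})$ of its variables are deleted. Here $\beta\approx0.745$ is the optimal ratio for i.i.d. variables. We give a short, self-contained proof from two inequalities that hold for every instance. The first says that the gambler can earn $\beta$ times a Poisson version of the prophet's value. The second says that if the prophet's value is noticeably larger than this Poisson version, then deleting one variable noticeably lowers a potential. The proof needs only $O(\varepsilon^{-1}\log\varepsilon^{-1})$ deletions.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent nonnegative random variables with known distributions. In the instance $A\subseteq[n]$, the variables $X_i$ with $i\in A$ arrive in uniformly random order. The gambler sees the index and value of each arrival. She may accept at most one, at the moment it arrives. The prophet receives $M(A)=\mathbb E\max_{i\in A}X_i$. We assume finite means, since otherwise the gambler can simply accept a variable of infinite mean.

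The Kertz constant $\beta=0.7454\ldots$ is defined by

$$
\int_0^1\frac{dy}{g(y)}=1,\qquad g(y)=\frac1\beta-1+y-y\ln y. \tag{1}
$$

**Theorem.** Let $0<\varepsilon<1$ and $k=\lceil(4/\varepsilon)\ln(20/\varepsilon)\rceil$. There are a nonempty set $A\subseteq[n]$ with $|A|\ge n-k$ and a policy for the instance $A$ whose expected reward is at least $(\beta-\varepsilon)M(A)$. Both can be constructed in polynomial time.

The deleted variables are unavailable to both players. The distributions may have atoms and unbounded support.

### Previous results

For i.i.d. variables, the optimal ratio is $\beta$. The upper bound is due to Hill and Kertz [7, 8], and the matching policy to Correa, Foncea, Hoeksma, Oosterwijk and Vredeveld [3]. Allaart [1] obtained the same constant for Poisson arrivals. Simpler treatments of the i.i.d. case appear in [6, 10, 12].

For non-identical variables in random order, the best known ratio is $0.6902$ [4], improving on $0.688$ [2]. No policy can guarantee more than $0.7235$ [5], so some deletion is necessary. Peng and Tang [11] recently obtained $0.74500001$ without deletion, but their gambler chooses the order.

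The theorem above, with $\Theta(\varepsilon^{-3}\log\varepsilon^{-1})$ in place of $k$, is the main result of Liu, Paes Leme, Pál, Schneider and Sivan [10, Theorem 4.1]. They also show that $\beta$ cannot be replaced by a larger constant. I know of no other proof of their theorem and no better bound on the number of deletions. Their proof has five stages:

1. Prove an approximate Kertz bound for variables that are rarely nonzero.
2. Shift and truncate the instance so that all but a few variables are nearly of this kind.
3. Modify the policy, by a coupling and a concentration bound, so that it finishes early.
4. Use the exceptional variables that arrive late as a fallback, by a second concentration bound. This gives a weaker theorem, in which only the prophet loses variables.
5. Iterate the weaker theorem. If the expected maximum keeps falling, put back one deleted variable.

### What is new

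We replace stages 1–4 by two short lemmas. There is no smallness condition, decomposition, smoothing, concentration bound or fallback phase.

- **Lemma 1** gives the exact constant $\beta$ against a Poisson benchmark, for arbitrary variables. It combines two known tools: Kertz's threshold curve, in the form used in [10], and the exponential damping of acceptance probabilities due to Lee and Singla [9] and Chen, Huang, Li and Tang [2]. We derive both in the proof.
- **Lemma 2** is the main new ingredient. It bounds the gap between the prophet and the Poisson benchmark by the effect of deleting a single variable.

We then delete variables one at a time, keeping the put-back idea of stage 5. This improves the bound of [10] by a factor of order $\varepsilon^{-2}$.

Sections 2–5 contain the proof, which uses no outside result on optimal stopping. Section 6 checks the running time. Section 7 shows that the same lemmas sharpen the related prophet inequalities of [10]. The approximation scheme for optimal ordering in [10] is a separate result and is not treated here.

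## 2. Notation

Put $p_i(x)=\Pr[X_i>x]$. For a set $A$, write $h(x)=\sum_{i\in A}p_i(x)$. We use three integrals:

$$
M(A)=\int_0^\infty\Big(1-\prod_{i\in A}(1-p_i)\Big)dx,\qquad
P(A)=\int_0^\infty\big(1-e^{-h}\big)dx,\qquad
Q(A)=\int_0^\infty\big(1-e^{-h/2}\big)dx.
$$

The Poisson benchmark $P(A)$ is the expected maximum when each variable is replaced by a $\mathrm{Poisson}(1)$ number of independent copies. The quantity $Q(A)$ will be our potential. Since

$$
1-e^{-h}\le 1-\prod_{i\in A}(1-p_i)\le\min(1,h)\le3(1-e^{-h/2}),
$$

we have

$$
Q(A)\le P(A)\le M(A)\le3Q(A). \tag{2}
$$

**Arrival times.** We may assume that the variables arrive at independent uniform times $T_i\in[0,1)$, independent of their values. The gambler draws $|A|$ uniform times, sorts them, and assigns them to the successive arrivals.

**Ranks.** Give $X_i$ the rank $R_i=h(X_i)$, so that large values have small ranks. If $h$ jumps at $X_i$, choose $R_i$ uniformly in the jump interval $[h(X_i),h(X_i-)]$, independently for each $i$. Then, for all $u,x\ge0$,

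$$
\sum_{i\in A}\Pr[R_i\le u]=\min(u,|A|),
\qquad\text{and}\qquad
X_i>x\iff R_i\le h(x)\quad\text{almost surely}. \tag{3}
$$

This is the usual quantile transform. Explicitly, take $I$ uniform in $A$ and $W$ uniform in $(0,|A|)$, and let $V=\inf\{x\ge0:h(x)\le W\}$. Then $V>x$ exactly when $W<h(x)$, so $V$ has the law of $X_I$. Given $V$, the variable $W$ is uniform on $[h(V),h(V-)]$. Thus $(X_I,R_I)$ has the law of $(V,W)$, which gives (3).

## 3. The gambler against the Poisson benchmark

**Lemma 1.** Every nonempty instance $A$ has a policy with expected reward at least $\beta P(A)$.

*Proof.* Define $y(t)$ by $t=\int_{y(t)}^1dz/g(z)$. By (1), $y$ decreases from $y(0)=1$ to $y(1)=0$, and $y'=-g(y)$. Put $a(t)=-\ln y(t)$. Since $g'(y)=-\ln y$, the derivative of $\ln g(y(t))$ is $-a(t)$. Since $g(1)=1/\beta$, it follows that

$$
\exp\Big(-\int_0^ta\Big)=\beta\,g(y(t))=-\beta\,y'(t). \tag{4}
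$$

For $i\in A$, let

$$
q_i(t)=\Pr[R_i\le a(t)],\qquad s_i(t)=\exp\Big(-\int_0^tq_i\Big).
$$

> **Policy.** When variable $i$ arrives at time $t$ with $R_i\le a(t)$, mark it with probability $s_i(t)$, using an independent coin. Accept the first marked variable.

For the analysis, let the marking continue after acceptance. Then different variables are marked independently. Variable $i$ is marked before time $t$ with probability $\int_0^tq_is_i=1-s_i(t)$.

So if $i$ arrives at time $t$ with any rank $R_i\le a(t)$, it is accepted with probability

$$
s_i(t)\prod_{j\in A\setminus\{i\}}s_j(t)
=\exp\Big(-\int_0^t\sum_{j\in A}q_j\Big)
\ \ge\ -\beta\,y'(t).
$$

The inequality uses $\sum_jq_j\le a$, which follows from (3), and then (4).

Let $Z$ be the reward. Fix $x\ge0$ and put $u=h(x)\le|A|$. By (3),

$$
\begin{aligned}
\Pr[Z>x]
&\ge\int_0^1\sum_{i\in A}\Pr\big[R_i\le\min(a(t),u)\big]\,\big(-\beta y'(t)\big)\,dt\\
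&=\beta\int_0^1\min(-\ln y,\,u)\,dy
=\beta\,(1-e^{-u}).
\end{aligned}\tag{5}
$$

Integrating over $x$ proves the lemma. ∎

## 4. The prophet against the Poisson benchmark

Let

$$
\Delta(A)=\max_{i\in A}\big(Q(A)-Q(A\setminus\{i\})\big)
$$

be the largest drop in potential that one deletion can cause.

**Lemma 2.** For every nonempty $A$, we have $M(A)\le P(A)+4\Delta(A)$.

*Proof.* For $p\in[0,1]$, the inequality $e^p\ge1+p$ gives $1-p\ge e^{-p}(1-p^2)$. Hence $\prod_i(1-p_i)\ge e^{-h}\big(1-\sum_ip_i^2\big)$, and so

$$
M(A)-P(A)\le\sum_{i\in A}\int_0^\infty\big(p_ie^{-h/2}\big)^2\,dx. \tag{6}
$$

We bound the height and the area of each function $p_ie^{-h/2}$.

*Height.* Let $c_i=\mathbb E\,e^{-R_i/2}$. By (3),

$$
p_i(x)e^{-h(x)/2}=\Pr[R_i\le h(x)]\,e^{-h(x)/2}\le c_i,
\qquad
\sum_{i\in A}c_i=\int_0^{|A|}e^{-u/2}\,du\le2.
$$

*Area.* Since $p\le2(e^{p/2}-1)$,

$$
\int_0^\infty p_ie^{-h/2}\,dx
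\le2\int_0^\infty\big(e^{-(h-p_i)/2}-e^{-h/2}\big)\,dx
=2\big(Q(A)-Q(A\setminus\{i\})\big)\le2\Delta(A).
$$

Thus the right side of (6) is at most $\sum_ic_i\cdot2\Delta(A)\le4\Delta(A)$. ∎

## 5. Proof of the theorem

If $n\le k$, keep one variable and accept it. Otherwise put $\delta=\varepsilon/4$, so that $(1-\delta)^k\le e^{-\delta k}\le\delta/5$.

> Start from $A=[n]$. As long as deleting some variable lowers $Q(A)$ by more than $\delta Q(A)$, delete such a variable. Stop after at most $k$ deletions.

**Case 1: fewer than $k$ variables are deleted.** Then $\Delta(A)\le\delta Q(A)\le\delta P(A)$, so Lemma 2 gives $M(A)\le(1+\varepsilon)P(A)$. The policy of Lemma 1 earns at least

$$
\frac{\beta}{1+\varepsilon}M(A)\ge(\beta-\varepsilon)M(A).
$$

**Case 2: exactly $k$ variables are deleted.** Let $j$ be the first of them. The function $u\mapsto1-e^{-u/2}$ has slope at most $1/2$, so

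$$
\delta\,Q([n])<Q([n])-Q([n]\setminus\{j\})\le\frac12\int_0^\infty p_j\,dx=\frac12\,\mathbb EX_j.
$$

Each deletion multiplied $Q$ by at most $1-\delta$. By (2),

$$
M(A)\le3(1-\delta)^kQ([n])\le\frac{3\delta}5\,Q([n])\le\frac3{10}\,\mathbb EX_j.
$$

Put $j$ back, and let the gambler wait for $X_j$ and accept it. She earns $\mathbb EX_j$, whereas

$$
M(A\cup\{j\})\le M(A)+\mathbb EX_j\le\frac{13}{10}\,\mathbb EX_j.
$$

Her ratio on the instance $A\cup\{j\}$ is therefore at least $10/13>\beta$. ∎

## 6. Running time

Finding the set takes $O(n^2)$ evaluations of the one-dimensional integral $Q$. This is the same kind of operation as in [10], whose construction compares expected maxima. Indeed, $Q(A)$ is the expected maximum of independent variables with distribution functions $e^{-p_i/2}$ on $[0,\infty)$. The policy uses the tails $p_i$, the quantiles of $h$, the fixed function $a$, and one integral per arrival.

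For completeness, we check that finite precision suffices. Suppose the distributions are given as finite lists of rational values and probabilities. We show that the stated guarantee holds with running time polynomial in the input length and $1/\varepsilon$.

**The set.** Each $Q(A)$ is an explicit finite sum. It is either zero or at least $2^{-\mathrm{poly}}$, so we can compute it with relative error $\delta/100$. We can therefore delete only when the drop exceeds $\delta Q(A)$, and stop early only when $\Delta(A)\le1.1\,\delta Q(A)$. Case 2 is unchanged. Case 1 now gives $M(A)\le(1+1.1\varepsilon)P(A)$.

**The policy.** Let $\eta=\varepsilon/(40n)$. Since $1/3\le g\le3/2$, we have $a\ge\eta/3$ and $|a'|\le5/\eta$ on $[\eta,1-\eta]$. Numerical integration therefore produces, in time $\mathrm{poly}(1/\eta)$, a rational step function $\tilde a$ with $0\le\tilde a\le a$ everywhere and $\tilde a\ge(1-\eta)a$ on $[\eta,1-\eta]$.

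Run the policy with $\tilde a$ in place of $a$. Each $q_i$ is now an explicit rational step function. The lower bound $-\beta y'(t)$ on the acceptance probability still holds, because $\tilde a\le a$. The bound (5) thus decreases by at most

$$
\eta(1-e^{-u})+2\eta u\le\frac{\varepsilon}{8}(1-e^{-u}),
$$

where we used $u\le(1+u)(1-e^{-u})$ and $u\le n$. The ratio in Case 1 is at least

$$
\frac{\beta-\varepsilon/8}{1+1.1\varepsilon}\ge\beta-0.95\,\varepsilon.
$$

The remaining $0.05\,\varepsilon$ covers making the random choices with polynomially many bits. This changes the outcome with exponentially small probability, and every possible value in the instance $A$ is at most $2^{\mathrm{poly}}M(A)$.

## 7. Further consequences

The single policy of Lemma 1, run without any deletion, sharpens four other results of [10].

**Corollary.** Let $G$ be the expected reward of that policy on the full instance, and let $M=M([n])$.

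1. *Deleting only from the prophet.* For each integer $1\le r<n$, there is a set $A$ with $|A|\ge n-r$ and $G\ge\beta\frac r{r+4}M(A)$.
2. *Frequent instances.* If each distribution in the instance occurs at least $m$ times, then $G\ge\beta\frac m{m+1}M$.
3. *Order statistics.* If $X^{(r)}$ is the $r$-th largest value, then $G\ge\beta(1-e^{-r})\,\mathbb EX^{(r)}$.
4. *Small variables.* If $d\ge0$ and $p_i(x)\le\varepsilon$ for all $i$ and all $x>d$, then $G\ge\beta(M-d)/(1+\varepsilon)$.

To reach the ratio $\beta-\varepsilon$ in the first three statements, [10] takes $r$ or $m$ of order $\varepsilon^{-2}\log\varepsilon^{-1}$. Here $O(1/\varepsilon)$, $O(1/\varepsilon)$ and $O(\log(1/\varepsilon))$ suffice, respectively. The fourth statement is [10, Corollary 3.5] with an explicit constant.

*Proof.* Write $P=P([n])$, so that $G\ge\beta P$.

1. Starting from $[n]$, delete $r$ times the variable that lowers $Q$ the most. The drops sum to at most $Q([n])\le P$. Some set $A$ along the way therefore has $\Delta(A)\le P/r$. Lemma 2 gives $M(A)\le P(A)+4P/r\le(1+4/r)P$.

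2. Here $p_i\le h/m$, so $\sum_ip_i^2\le h^2/m$. Also $h^2\le h+h^2/2+h^3/6\le e^h-1$. Thus (6) gives $M-P\le P/m$.

3. By Markov's inequality and concavity,
$$
\Pr[X^{(r)}>x]\le\min\Big(1,\frac{h(x)}r\Big)\le\frac{1-e^{-h(x)}}{1-e^{-r}}.
$$
Integrate over $x$.

4. The function $e^{-h}\sum_ip_i^2$ is at most $1$ everywhere. For $x>d$ it is at most $\varepsilon he^{-h}\le\varepsilon(1-e^{-h})$. Thus (6) gives $M-P\le d+\varepsilon P$. ∎
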